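# A short proof that bounded inverse limits of finite-dimensional Banach algebras are Calkin algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Shen recently proved that every bounded inverse limit of a sequence of finite-dimensional unital Banach algebras is isometrically the Calkin algebra of a separable Banach space, with an isometric multiplicative lifting. We give a short proof of the full theorem using only textbook functional analysis. In particular, we do not assume the Argyros–Haydon theorem. The existence of a space with the scalar-plus-compact property is the one-dimensional case of what is proved here.

## 1. Introduction

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. Let $A_0,A_1,\dots$ be finite-dimensional unital Banach algebras over $\mathbb K$ with units of norm one. Let $\pi_r^s:A_s\to A_r$, for $r\le s$, be unital homomorphisms with $\pi_r^s\pi_s^t=\pi_r^t$. Their *bounded inverse limit* is the unital Banach algebra
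$$A=\Big\{a=(a_r)_r:\ \pi_r^sa_s=a_r\ \ (r\le s),\quad \|a\|:=\sup_r\|a_r\|<\infty\Big\}.$$
We write $\mathcal B(X)$ and $\mathcal K(X)$ for the bounded and the compact operators on a Banach space $X$.

**Theorem** (Liu–Shen [LS1, Theorem 1.1]). *There are a separable Banach space $X$ and a linear map $a\mapsto M_a$ from $A$ to $\mathcal B(X)$ such that:*

1. *$M_1=I$, $M_aM_c=M_{ac}$ and $\|M_a\|=\|a\|$ for all $a,c\in A$;*
2. *for every $S\in\mathcal B(X)$ there is a unique $a\in A$ such that $S-M_a$ is compact;*
3. *$\operatorname{dist}(M_a,\mathcal K(X))=\|a\|$ for all $a\in A$.*

*Consequently $a\mapsto M_a+\mathcal K(X)$ is an isometric unital algebra isomorphism of $A$ onto the Calkin algebra $\mathcal B(X)/\mathcal K(X)$.*

In [LS1] the maps $\pi_r^s$ are also assumed to be metric quotients. We shall not use that assumption.

### Previous work

The case $A=\mathbb K$ is the solution of the scalar-plus-compact problem by Argyros and Haydon [AH]. Tarbard realized $\mathbb K[t]/(t^k)$ and the convolution algebra $\ell_1(\mathbb N_0)$ as Calkin algebras [T1, T2]. Kania and Laustsen realized all finite-dimensional semisimple complex algebras [KL]. Motakis realized $C(K)$ for every compact metric space $K$ [M], after the countable case in [MPZ].

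The theorem of Liu and Shen covers, among other examples, $\ell_\infty$, $H^\infty(\mathbb D)$ and every finite-dimensional unital Banach algebra with a norm-one unit. To our knowledge its only proof is the original one, in Sections 2–9 of [LS1]. The companion paper [LS2] uses similar machinery.

### What is new

The contribution of this paper is the proof. It simplifies that of [LS1] in three ways.

1. **The norm is invariant under $A$ by definition.** We define one scalar functional $e_n$ for each positive integer $n$ and put $\|x\|=\sup_n\sup_{\|a\|\le1}|e_n(ax)|$. The recursion runs through a countable list, and the coding function is $p\mapsto 2p$. This replaces the oracle, covariant packets, requirements, certificates and two types of fibre in [LS1, §§3–6].

2. **One application of Hölder's inequality controls all averages.** Lemma 3 below handles both rapidly increasing sequences and dependent sequences. It replaces the auxiliary mixed Tsirelson space and the basic inequality of [AH] and [LS1, §7], as well as the stopping-tree arguments of [LS1, §§7–8].

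3. **The coefficient of an operator is found first.** We read it off as a limit of diagonal entries. For the remainder, an explicit formula gives functionals that annihilate whole $A$-orbits exactly. This removes the Hahn–Banach separation from orbits, the approximate annihilators and their correction, and the synchronization of local coefficients in [LS1, §§8–9].

### What is borrowed

The triangular recursion and the bound on its projections are due to Bourgain and Delbaen [BD]. The chains, the two-stage use of even and odd levels, and the splitting by levels in Lemma 5 follow Argyros and Haydon [AH]. They build on the coding of Maurey and Rosenthal [MR] and on the rapidly increasing sequences of Schlumprecht [S] and Gowers and Maurey [GM]. Hölder's inequality is a classical source of upper estimates in Tsirelson-type spaces; see [AD]. From [LS1] we take the fibres $A_n^*$ and the idea, used there in the final compactness lemma, of cancelling an evaluation by means of one distant coordinate. Everything we use from these sources is proved below.

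## 2. The space

### Coefficients

Let $B_A$ be the closed unit ball of $A$. Let $G_n\subset A^*$ be the finite-dimensional space of linear functionals on $A$ that depend only on the coordinate $a_n$. These are the functionals $\hat v:a\mapsto v(a_n)$ with $v\in A_n^*$. We have $G_n\subset G_{n+1}$, and we give $G=\bigcup_nG_n$ the norm of $A^*$. Each $G_n$ is a left $A$-module under
$$(au)(c)=u(ca),$$
and $\|au\|\le\|a\|\,\|u\|$. We need one duality fact.

**(D)** *For every bounded linear functional $\varphi$ on $G$ there is a unique $a\in A$ with $\varphi(u)=u(a)$ for all $u\in G$. It satisfies $\|a\|\le\|\varphi\|$.*

Indeed, define $a_r\in A_r$ by $v(a_r)=\varphi(\hat v)$ for $v\in A_r^*$. Since $\|\hat v\|\le\|v\|$, we have $\|a_r\|\le\|\varphi\|$. Since $v$ and $v\circ\pi_r^s$ define the same element of $G$, we have $\pi_r^sa_s=a_r$. Uniqueness holds because $G$ separates the points of $A$.

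Fix a countable set $D\subset B_A$, containing $1$, such that $\{g_n:g\in D\}$ is dense in $\{a_n:a\in B_A\}$ for every $n$.

Let $X_{00}$ be the space of finitely supported sequences $x=(x(n))_{n\ge1}$ with $x(n)\in G_n$. The algebra acts on it coordinatewise:
$$M_ax=ax=(a\,x(n))_n .$$
The map $a\mapsto M_a$ is linear, unital and multiplicative. Each $M_a$ commutes with the coordinate projection $P_E$ onto any set $E$ of integers. We write $P_N=P_{[1,N]}$.

For $u\in G_n$, let $\iota_nu$ be the sequence with $u$ in place $n$ and zeros elsewhere. Put $d_n(x)=x(n)(1)$, so that $d_n(ax)=x(n)(a)$.

### The functionals $e_n$

Put
$$m_1=8,\qquad m_{h+1}=L_h=m_h^{\,m_h}\qquad(h\ge1).$$
We call the positive integers *nodes*. Recursively, each node $n$ receives a *level* $\ell(n)\ge1$, an *age*, and a linear functional $e_n$ on $X_{00}$. We put $e_0=0$. A *test* is a functional of the form
$$e_iM_g-e_{i'}\qquad(i\ge1,\ i'\ge0,\ g\in D).$$

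There are two kinds of instruction for defining the node $n$.

* **An integer $h\ge1$.** This is legal at $n$ if $h\le n$. It makes $n$ a *root*, of level $h$ and age $0$, with $e_n=d_n$.

* **A tuple $(p,i,i',g)$**, where $p,i\ge1$, $i'\ge0$ and $g\in D$. This is legal at $n$ if $p,i,i'<n$, the age of $p$ is less than $L_{\ell(p)}$, and the following *coding rule* holds:
$$\text{if $\ell(p)$ is odd, then }g=1,\ i'=0\text{ and }\ell(i)=2p .$$
It makes $n$ a *successor of $p$ with test* $\beta=e_iM_g-e_{i'}$. The node $n$ has the same level as $p$, its age is one greater, and
$$e_n=e_p+\frac1{m_{\ell(p)}}\,\beta P_{(p,n)}+d_n. \tag{1}$$

List the countably many instructions in a sequence in which each occurs infinitely often. At stage $n$, carry out the $n$th instruction if it is legal. Otherwise make $n$ a root of level $1$. An instruction that is legal at one stage is legal at all later stages, which gives the following extension property.

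**(E)** *There are infinitely many roots of each level. Let $p$ have level $h$ and age less than $L_h$. Let $\beta$ be any test if $h$ is even, and any $e_i$ with $\ell(i)=2p$ if $h$ is odd. Then $p$ has infinitely many successors with test $\beta$.*

Following predecessors back from a node $n$ of level $h$ to a root gives the *chain* of $n$:
$$h\le p_0<p_1<\dots<p_s=n,\qquad s\le L_h .$$
The open intervals $(p_{t-1},p_t)$ are its *cells*. If $\beta_t$ is the test of $p_t$, then (1) gives
$$e_n=\sum_{t=0}^sd_{p_t}+\frac1{m_h}\sum_{t=1}^s\beta_tP_{(p_{t-1},p_t)}. \tag{2}$$
In particular, $e_n$ depends only on the coordinates in $[h,n]$.

### The norm

For $x\in X_{00}$, define a functional $U_nx$ on $A$ by
$$(U_nx)(a)=e_n(ax).$$
The first $n$ coordinates of $ax$ depend on $a$ only through $a_n$, so $U_nx\in G_n$. By (2),
$$U_nx=x(n)+U_nP_{n-1}x .$$
This triangular system can be solved one coordinate at a time. Hence:

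**(T)** *For each $N$, the map $x\mapsto(U_1x,\dots,U_Nx)$ is a bijection from $P_NX_{00}$ onto $G_1\times\dots\times G_N$.*

Define
$$|x|_h=\sup_{\ell(n)=h}\|U_nx\|,\qquad \|x\|=\sup_h|x|_h=\sup_n\sup_{a\in B_A}|e_n(ax)| .$$
It follows at once that
$$\|ax\|\le\|a\|\,\|x\|,\qquad |e_n(x)|\le\|x\|,\qquad |\beta(x)|\le2\|x\|\ \text{ for every test }\beta .$$
Also, by the remark after (2),
$$|x|_h=0\quad\text{if }h>\max\operatorname{supp}x. \tag{3}$$

**Lemma 1.**

(a) *$\|\iota_nu\|=\|u\|$ for $u\in G_n$, and $\|\cdot\|$ is a norm on $X_{00}$.*

(b) *Let $x\in X_{00}$, $N\ge1$ and $\nu=\max_{p\le N}\|U_px\|$. Then $\|P_Nx\|\le2\nu$. If $U_px=0$ for every $p\le N$ of level $h$, then $|P_Nx|_h\le8\nu/m_h$.*

*Proof.* (a) We show by induction on $k$ that $|e_k(\iota_nu)|\le\|u\|$ for all $u\in G_n$. This is clear if $k$ is a root. If $k$ is a successor, the three terms in formula (1) for $e_k$ depend on disjoint sets of coordinates, so at most one is nonzero at $\iota_nu$. By induction they are bounded by $\|u\|$, $2\|u\|/8$ and $\|u\|$, respectively.

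Applying this to $au$ with $a\in B_A$ gives $\|\iota_nu\|\le\|u\|$. Equality holds because $U_n\iota_nu=u$. Thus $\|\cdot\|$ is finite on $X_{00}$, and it is a norm by (T).

(b) Put $\mu=\max_{k\le N}\|P_kx\|$. Let $\nu_h$ be the maximum of $\|U_px\|$ over the nodes $p\le N$ of level $h$, or $0$ if there are none. Fix $k\le N$, $a\in B_A$ and a node $n$ of level $h$. By (2),
$$e_n(aP_kx)=\begin{cases}0,&k<p_0,\\ e_{p_{t-1}}(ax)+m_h^{-1}\beta_t\big(a(P_kx-P_{p_{t-1}}x)\big),&p_{t-1}\le k<p_t,\\ e_n(ax),&n\le k.\end{cases}$$
Therefore
$$|P_kx|_h\le\nu_h+4\mu/m_h .$$
Taking suprema over $h$ and $k$ gives $\mu\le\nu+\mu/2$, so $\mu\le2\nu$. Both assertions follow. ∎

Let $X$ be the completion of $X_{00}$. It is separable. The functionals $e_n$ and the operators $M_a$ and $P_N$ extend to $X$, with $\|e_n\|\le1$, $\|M_a\|\le\|a\|$ and $\|P_N\|\le2$. Each $P_N$ has finite rank. Moreover,
$$\|x\|=\sup\{|e_n(gx)|:\ n\ge1,\ g\in D\}\qquad(x\in X). \tag{4}$$
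Indeed, (4) holds on $X_{00}$ by the choice of $D$, and both sides are continuous in $x$.

## 3. Upper estimates

The *range* of a nonzero vector of $X_{00}$ is the smallest interval containing its support. A *block sequence* is a sequence of nonzero vectors $v_k\in X_{00}$ with $\max\operatorname{supp}v_k<\min\operatorname{supp}v_{k+1}$. For any sequence $(v_k)$ and finite set $F$ of indices, we write $v_F=\sum_{k\in F}v_k$.

**Lemma 2.** *Let $(v_k)_{k\in F}$ be a finite block sequence with $\|v_k\|\le C$. Let $n$ be a node of level $h$, with chain and tests as in (2). Let $F(t)$ be the set of $k\in F$ such that $v_k$ is supported in the cell $(p_{t-1},p_t)$. Then for every $a\in B_A$,*
$$|e_n(av_F)|\le C\min(|F|,L_h+1)+\frac1{m_h}\sum_{t=1}^s|\beta_t(av_{F(t)})| .$$

*Proof.* The ranges of the $v_k$ are disjoint, so at most $\min(|F|,L_h+1)$ of them contain a node of the chain. Each such $v_k$ contributes at most $C$. Every other $v_k$ is supported either in a single cell, where $e_n$ agrees with $\beta_t/m_h$, or outside $[p_0,p_s]$, where $e_n$ vanishes. ∎

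The next lemma says that an upper estimate at the levels $h\ge j$ implies the same estimate at all levels, up to a factor $4$.

**Lemma 3.** *Let $j\ge1$ and $0<\varepsilon\le2/m_j$. Let $(v_k)_{k\in J}$ be a finite block sequence with $\|v_k\|\le C$. Suppose that*
$$|v_F|_h\le C|F|^{1-\varepsilon}\qquad\text{for all }F\subset J\text{ and all }h\ge j .$$
*Then for all $F\subset J$,*
$$\|v_F\|\le4C|F|^{1-\varepsilon},\qquad\text{and}\qquad |v_F|_h\le C(m_j+1)+\frac{16C}{m_h}|F|^{1-\varepsilon}\quad\text{for }h<j .$$

*Proof.* Let $\kappa$ be the least constant such that $\|v_F\|\le\kappa|F|^{1-\varepsilon}$ for all $F\subset J$. Since $m_j\ge8$, we have $(m_j+1)^\varepsilon\le(m_j+1)^{2/m_j}\le2$.

Let $h<j$, so that $L_h\le m_j$, and apply Lemma 2 to any node of level $h$. The sets $F(t)$ are disjoint and there are at most $m_j$ of them. By Hölder's inequality,
$$\sum_t|\beta_t(av_{F(t)})|\le2\kappa\sum_t|F(t)|^{1-\varepsilon}\le2\kappa\,m_j^{\varepsilon}|F|^{1-\varepsilon}\le4\kappa|F|^{1-\varepsilon}.$$
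Hence
$$|v_F|_h\le C\min(|F|,m_j+1)+\frac{4\kappa}{m_h}|F|^{1-\varepsilon}\qquad(h<j). \tag{5}$$
Now $\min(|F|,m_j+1)\le(m_j+1)^\varepsilon|F|^{1-\varepsilon}\le2|F|^{1-\varepsilon}$. So for $h<j$,
$$|v_F|_h\le(2C+\kappa/2)|F|^{1-\varepsilon}.$$
The same bound holds for $h\ge j$ by hypothesis. Thus $\kappa\le2C+\kappa/2$, that is, $\kappa\le4C$. Substituting this in (5) gives the second assertion. ∎

**Definition.** An infinite block sequence $(x_k)$ is a *$C$-RIS* (rapidly increasing sequence) if $\|x_k\|\le C$ for all $k$ and, for each level $h$, the inequality
$$|x_k|_h\le C/m_h$$
fails for at most one $k$. A *RIS* is a $C$-RIS for some $C$.

A subsequence of a $C$-RIS is a $C$-RIS. Put
$$\lambda_j=m_j/L_j,\qquad\text{so that }\lambda_j\le m_j^{-7}.$$

**Lemma 4.** *Let $(x_k)$ be a $1$-RIS, let $j\ge1$, and let $F$ be a set of at most $L_j$ indices. Then*
$$\|\lambda_jx_F\|\le8,\qquad\text{and}\qquad|\lambda_jx_F|_h\le\frac{33}{m_{\min(h,j)}}\quad\text{for }h\ne j .$$
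*Every RIS is weakly null.*

*Proof.* Put $\varepsilon=1/m_j$. Then $L_j^\varepsilon=m_j$, and so $\lambda_j|F|^{1-\varepsilon}\le1$. For $h\ge j$ and nonempty $F'\subset F$,
$$|x_{F'}|_h\le1+|F'|/m_h\le2|F'|^{1-\varepsilon}. \tag{6}$$
Lemma 3 with $C=2$ gives $\|\lambda_jx_F\|\le8$. For $h<j$ it also gives
$$|\lambda_jx_F|_h\le2\lambda_j(m_j+1)+32/m_h\le33/m_h .$$
For $h>j$ we have $m_h\ge L_j$, so the first inequality in (6) gives $|\lambda_jx_F|_h\le2\lambda_j\le1/m_j$.

In particular, the average of any $L_j$ terms of $(x_k)$ has norm at most $8/m_j$. So no bounded functional can converge to a nonzero limit along a subsequence of $(x_k)$. Hence $(x_k)$ is weakly null, and by scaling so is every RIS. ∎

## 4. Rapidly increasing sequences detect non-compactness

**Lemma 5.** *If $R\in\mathcal B(X)$ is not compact, there is a RIS $(y_k)$ with $\inf_k\|Ry_k\|>0$.*

*Proof.* For every $N$ we have $\|R(I-P_N)\|\ge\operatorname{dist}(R,\mathcal K(X))>0$ and $\|I-P_N\|\le3$. So there are $\delta>0$ and a block sequence $(x_k)$ with $\|x_k\|\le1$ and $\|Rx_k\|>2\delta$.

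Fix $k,H\ge1$, and let $N=\max\operatorname{supp}x_k$. By (T) we can write $x_k=x'_{k,H}+x''_{k,H}$ in $P_NX_{00}$, where for $p\le N$
$$\big(U_px'_{k,H},\,U_px''_{k,H}\big)=\begin{cases}(U_px_k,\,0),&\ell(p)\le H,\\(0,\,U_px_k),&\ell(p)>H.\end{cases}$$
These values vanish for $p<\min\operatorname{supp}x_k$. So, again by (T), both parts are supported in the range of $x_k$. By Lemma 1(b), both have norm at most $2$, and
$$|x'_{k,H}|_h\le8/m_h\quad(h>H),\qquad\qquad|x''_{k,H}|_h\le8/m_h\quad(h\le H).$$

Suppose that, for some $H$, we have $\|Rx'_{k,H}\|>\delta$ for infinitely many $k$. These vectors satisfy $|x'_{k,H}|_h\le2m_H/m_h$ for every $h$, so they form the required RIS.

Otherwise, for every $H$ we have $\|Rx''_{k,H}\|>\delta$ for all large $k$. Put $H_0=1$. Given $H_{t-1}$, choose $y_t=x''_{k,H_{t-1}}$ with $k$ so large that $y_t$ is supported after $H_{t-1}$ and $\|Ry_t\|>\delta$. Put $H_t=\max\operatorname{supp}y_t$. By the estimate above and (3), the inequality $|y_t|_h\le8/m_h$ can fail only if $H_{t-1}<h\le H_t$. These intervals are disjoint, so $(y_t)$ is an $8$-RIS. ∎

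## 5. Tests that annihilate orbits

The following proposition is the purpose of the coding rule.

**Proposition 6.** *Let $(x_k)$ be a RIS, and let $b_k$ be tests such that $b_k(ax_k)=0$ for all $a\in A$ and all $k$. Then $b_k(Rx_k)\to0$ for every $R\in\mathcal B(X)$.*

*Proof.* Suppose not. After scaling the sequence, passing to a subsequence and multiplying $R$ by a scalar, we may assume that $(x_k)_{k\ge1}$ is a $1$-RIS and that $\operatorname{Re}b_k(Rx_k)\ge2$ for all $k$.

By Lemma 4, $(Rx_k)$ is weakly null, so $\|P_NRx_k\|\to0$ for each $N$. Passing to a further subsequence, we find $z_k\in X_{00}$, supported in $[k,\infty)$, with
$$\|Rx_k-z_k\|\le2^{-k},\qquad\text{and hence}\qquad\operatorname{Re}b_k(z_k)\ge1 .$$
As $(x_k)$ is a block sequence, $x_k$ is also supported in $[k,\infty)$.

**Step 1: even chains.** *For every even $j$ and every $N$, there are a node $i$ of level $j$ and a set $F\subset(N,\infty)$ with $|F|=L_j$ such that*
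$$e_i(ax_F)=0\quad(a\in A),\qquad\operatorname{Re}e_i(\lambda_jz_F)\ge1 .$$

Start from a root $p_0\ge N$ of level $j$. For $t=1,\dots,L_j$, put $k_t=p_{t-1}+1$. Use (E) to choose a successor $p_t$ of $p_{t-1}$ with test $b_{k_t}$, lying beyond the supports of $x_{k_t}$ and $z_{k_t}$. Both vectors are then supported in the cell $(p_{t-1},p_t)$.

Let $i=p_{L_j}$ and $F=\{k_1,\dots,k_{L_j}\}$. By (2),
$$e_i(ax_F)=\frac1{m_j}\sum_{k\in F}b_k(ax_k)=0,\qquad e_i(\lambda_jz_F)=\frac1{L_j}\sum_{k\in F}b_k(z_k).$$
This proves Step 1.

**Step 2: an odd chain and a lower estimate.** Fix an odd $q\ge3$, put $L=L_q=m_{q+1}$, and start a new chain from a root $p_0$ of level $q$. For $t=1,\dots,L$, apply Step 1 with
$$j=j_t:=2p_{t-1},\qquad N=p_{t-1},$$
to obtain a node $i_t$ and a set $F_t$. Since $\ell(i_t)=2p_{t-1}$, property (E) gives a successor $p_t$ of $p_{t-1}$ with test $e_{i_t}$, lying beyond the supports of all $x_k$ and $z_k$ with $k\in F_t$. Put
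$$y_t=\lambda_{j_t}x_{F_t},\qquad w_t=\lambda_{j_t}z_{F_t},\qquad y=\sum_{t=1}^Ly_t,\qquad w=\sum_{t=1}^Lw_t .$$

The vectors $y_t$ and $w_t$ are supported in $(p_{t-1},p_t)$. By (2),
$$\|w\|\ge\operatorname{Re}e_{p_L}(w)=\frac1{m_q}\sum_{t=1}^L\operatorname{Re}e_{i_t}(w_t)\ge\frac L{m_q}.$$
The sets $F_t$ are disjoint and $\lambda_{j_t}\le1$, so $\|Ry-w\|\le\sum_k2^{-k}\le1$. Therefore
$$\|Ry\|\ge\frac L{m_q}-1. \tag{7}$$

**Step 3: an upper estimate at high levels.** *For all $T\subset\{1,\dots,L\}$ and all $h\ge q$, we have $|y_T|_h\le41$.*

The levels $j_t$ are distinct, and $j_t\ge2q\ge q+2$. By Lemma 4, $\|y_t\|\le8$.

If $h>q$, at most one $j_t$ equals $h$. Lemma 4 then gives
$$|y_T|_h\le8+L\cdot33/m_{q+1}=41 .$$

Now let $h=q$. Take $a\in B_A$ and a node $n$ of level $q$, with chain $p'_0<\dots<p'_s$ and tests $\beta_1,\dots,\beta_s$, where $s\le L$. By the coding rule, each $\beta_r$ equals $e_i$ for some node $i$ of level $2p'_{r-1}\ge q+2$.

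Apply Lemma 2 to the block sequence formed by the individual vectors $\lambda_{j_t}x_k$, for $t\in T$ and $k\in F_t$. Their norms are at most $\lambda_{j_t}\le1/(L+1)$. Let $F_t(r)$ be the set of $k\in F_t$ such that $x_k$ is supported in $(p'_{r-1},p'_r)$. We obtain
$$|e_n(ay_T)|\le1+\frac1{m_q}\sum_{r=1}^s\sum_{t\in T}\big|\beta_r\big(a\lambda_{j_t}x_{F_t(r)}\big)\big| .$$
There are two kinds of term in the double sum.

* **Terms with $p'_{r-1}\ne p_{t-1}$.** Here the levels $2p'_{r-1}$ and $j_t$ differ, and both are at least $q+2$. By Lemma 4, each term is at most $33/m_{q+2}\le33/L^2$. Together they contribute at most $33$.

* **Terms with $p'_{r-1}=p_{t-1}$.** A node determines its chain, so $r=t$ and the two chains agree up to index $t-1$. If also $p'_t=p_t$, then $\beta_t=e_{i_t}$ and $F_t(t)=F_t$, so the term vanishes by Step 1. Otherwise $t$ is the first index at which the chains differ. This happens for at most one term, and that term is at most $8$ by Lemma 4.

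Hence $|e_n(ay_T)|\le1+41/m_q\le41$. This proves Step 3.

**Step 4: conclusion.** Apply Lemma 3 to $(y_t)_{t\le L}$ with $j=q$, $\varepsilon=2/m_q$ and $C=41$. Since $L^{\varepsilon}=m_q^2$, it gives
$$\|y\|\le164\,L/m_q^2 .$$
Combining this with (7), we get
$$m_q\le164\|R\|+m_q^2/L\le164\|R\|+1 .$$
This is false for large odd $q$. ∎

## 6. Proof of the theorem

We already know that $X$ is separable and that $a\mapsto M_a$ is a contractive unital homomorphism.

### The diagonal of an operator

Let $\Lambda$ be the infinite set of roots of level $1$. For $n\in\Lambda$ we have $e_n=d_n$. These functionals have norm at most one and tend to zero pointwise on $X_{00}$. Hence
$$e_n(x)\to0\quad\text{as }n\to\infty\text{ in }\Lambda,\qquad\text{for every }x\in X. \tag{8}$$
For $n\in\Lambda$ and $u\in G_n$ we also have
$$|\iota_nu|_h\le8\|u\|/m_h\qquad\text{for all }h. \tag{9}$$
For $h=1$ this follows from Lemma 1(a), since $m_1=8$. For $h>1$ it is Lemma 1(b) with $N=n$, since $U_p\iota_nu=0$ for $p<n$.

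For fixed $u\in G$, the vector $\iota_nu$ is defined for all large $n$. If $u\neq0$, these vectors form a RIS along $\Lambda$ by (9). So Lemma 4 gives
$$\iota_nu\to0\ \text{ weakly}\quad\text{as }n\to\infty\text{ in }\Lambda. \tag{10}$$

Fix a free ultrafilter $\mathcal U$ on $\Lambda$. For $S\in\mathcal B(X)$, the map $u\mapsto\lim_{n\to\mathcal U}e_n(S\iota_nu)$ is a linear functional on $G$. Its norm is at most $\|S\|$ by Lemma 1(a). By (D), there is a unique $\Delta(S)\in A$ such that
$$u(\Delta(S))=\lim_{n\to\mathcal U}e_n(S\iota_nu)\qquad(u\in G),$$
and $\Delta:\mathcal B(X)\to A$ is a linear contraction.

Since $e_n(a\,\iota_nu)=u(a)$, we have $\Delta(M_a)=a$. By (10), $\Delta(K)=0$ for every compact $K$. Thus, for every compact $K$,
$$\|M_a\|\le\|a\|=\|\Delta(M_a+K)\|\le\|M_a+K\| .$$
This proves assertions 1 and 3 of the theorem, and the uniqueness in assertion 2.

For any $S\in\mathcal B(X)$, the operator $R=S-M_{\Delta(S)}$ satisfies $\Delta(R)=0$. It remains to show that every such $R$ is compact.

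### An operator with zero diagonal is compact

Suppose that $\Delta(R)=0$ and that $R$ is not compact. By Lemma 5 and scaling, there are a $1$-RIS $(x_k)$ and $\delta>0$ with $\|Rx_k\|>2\delta$ for all $k$. By (4), for each $k$ there is a functional $f_k=e_{i_k}M_g$, with $g\in D$ depending on $k$, such that
$$|f_k(Rx_k)|>2\delta .$$
Define a functional $u_k$ on $A$ by
$$u_k(a)=f_k(ax_k)=(U_{i_k}x_k)(ga).$$
Then $u_k\in G_{i_k}$ and $\|u_k\|\le1$.

Fix $k$. Each of the three numbers
$$e_n(Rx_k),\qquad f_k(R\iota_nu_k),\qquad e_n(R\iota_nu_k)$$
tends to zero as $n\to\mathcal U$. The first does so by (8), the second by (10), and the third because $\Delta(R)=0$. Choose $n=n_k\in\Lambda$, larger than $i_k$ and than $\max\operatorname{supp}x_k$, for which the sum of their moduli is less than $\delta$. Put
$$\tilde x_k=x_k+\iota_{n_k}u_k,\qquad b_k=f_k-e_{n_k}.$$
Then $b_k$ is a test, and the choice of $n_k$ gives
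$$|b_k(R\tilde x_k)|>\delta. \tag{11}$$

The functional $f_k$ depends only on coordinates before $n_k$, while $e_{n_k}=d_{n_k}$ depends only on the coordinate $n_k$. Therefore
$$b_k(a\tilde x_k)=f_k(ax_k)-d_{n_k}(a\,\iota_{n_k}u_k)=u_k(a)-u_k(a)=0\qquad(a\in A).$$

Finally, $\min\operatorname{supp}\tilde x_k\to\infty$, so some subsequence of $(\tilde x_k)$ is a block sequence. By (9), this subsequence is a $9$-RIS. Proposition 6 shows that $b_k(R\tilde x_k)\to0$ along it, contradicting (11). Hence $R$ is compact, and the theorem is proved. ∎
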